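\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\emb}{\operatorname{emb}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{On small subtrees that determine a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local profiles of a tree record how often each small tree occurs in it. How large must the small trees be before these counts identify the tree? A long path can force them to have linear size, and we show that nothing else can. A tree with $n$ vertices and diameter $D$ is determined by its subtrees with at most $5n^{0.79}D^{0.21}$ vertices, while order $\sqrt{nD}$ can be necessary. In every tree, subtrees of size $n^{1-\epsilon/13+o(1)}$ determine the exact number of balls of radius $n^{1-\epsilon}$ of each type. For subtrees induced by leaves the diameter plays no role: samples of $O(n^{0.79})$ leaves determine any rooted tree shape with $n$ leaves. All three results come from one interpolation inequality for multisets. The exact exponents remain open.
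\end{abstract}

\section{Introduction}

Let $c(R,T)$ be the number of subtrees of a tree $T$ that are isomorphic to $R$. Bubeck and Linial \cite{BL} defined the $k$-profile of $T$ by normalizing these numbers over all $k$-vertex trees $R$. Their paper and its sequels, such as \cite{BEMS,CKMW}, ask which profiles can occur. Our subject is the inverse question: how much of a tree can be recovered from its profiles? Call $T$ and $T'$ \emph{$k$-equivalent} if $c(R,T)=c(R,T')$ for every $R$ with at most $k$ vertices. In other words, the two trees have the same $j$-profiles and the same normalizing constants for all $j\le k$.

By Kelly's lemma \cite{Kelly}, $k$-equivalence follows from having the same \emph{$k$-deck}, the multiset of induced subgraphs on $k$ vertices, and the question has been studied in that language. A path with one extra leaf near its middle shows that $k=\lfloor n/2\rfloor$ can be too small for an $n$-vertex tree, and N\'ydl \cite{Nydl} conjectured that one more vertex is enough. Groenland, Johnston, Scott and Tan \cite{GJST} proved that $k=(8/9+o(1))n$ suffices, and that $k=2n/3+D+O(1)$ suffices for trees of diameter $D$. Kostochka, Nahvi, West and Zirlin \cite{KNWZ} lowered the general bound to $5n/6+O(1)$, and the value $n/2$ was reached for caterpillars in \cite{Hunter,KQRW}. All these bounds are linear in $n$. Our main result is that a linear bound is needed only when the diameter is linear. Throughout, $\gamma=0.7878\ldots$ is the solution of
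\[
2^{-\gamma}+3^{-\gamma}=1 .
\]

\begin{theorem}\label{th:diam}
Let $T$ be a tree with $n\ge2$ vertices and diameter $D$, and let $k\ge 5n^{\gamma}D^{1-\gamma}$. Then every tree that is $k$-equivalent to $T$ is isomorphic to $T$.

Conversely, if $n\ge18$ and $4\log_2 n\le D\le n$, then there are two non-isomorphic $n$-vertex trees of diameter at most $D$ that are $\lfloor\sqrt{nD}/10\rfloor$-equivalent.
\end{theorem}

Thus subtrees of size $o(n)$ determine all trees of diameter at most $D$ if and only if $D=o(n)$. Subtrees of size $n^{1-\Omega(1)}$ do so if and only if $D=n^{1-\Omega(1)}$. The first part of the theorem also gives reconstruction from the $k$-deck among all graphs (see the end of Section \ref{sec:diam}).

A tree of large diameter need not be determined, but we can still recover its local structure exactly. The \emph{$r$-ball} of a vertex $v$ is the subtree induced by the vertices at distance at most $r$ from $v$, rooted at $v$. Balls are the local statistics of Benjamini--Schramm convergence \cite{BS} and of shotgun assembly \cite{MR}. It is immediate that the multiset of $r$-balls determines $c(R,T)$ when $R$ has at most $r$ vertices. The reverse direction is harder, because a ball of small radius may contain most of the tree.

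\begin{theorem}\label{th:balls}
There is a constant $C$ such that the following holds for $n\ge2$ and $1\le r\le n$. If two $n$-vertex trees are $k$-equivalent with $k\ge Cn^{12/13}r^{1/13}\log n$, then they have the same multiset of $r$-balls.
\end{theorem}

Our method also applies to the other standard notion of profile for trees, in which one samples leaves \cite{CSW}. A \emph{shape} is a rooted tree in which every non-leaf vertex has at least two children. A set of leaves \emph{induces} a shape: take the subtree that it spans, root it at the lowest common ancestor, and suppress the vertices with one child. Clifton et al.\ \cite{Clifton} studied how many leaves must be sampled to determine a binary shape with $n$ leaves. They showed that $n-1$ suffice for large $n$, and to our knowledge no sublinear bound was known.

\begin{theorem}\label{th:shapes}
There is a constant $C$ such that, for $Cn^\gamma\log n\le k\le n$, a shape with $n\ge2$ leaves is determined by the multiset of shapes induced by its $k$-element sets of leaves.

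Conversely, for $n\ge4$ and $k\le\sqrt n$, two different binary shapes with $n$ leaves have the same multiset.
\end{theorem}

A lower bound for this problem also appears in Lin \cite{Lin}, and we claim no novelty for the second part of Theorem \ref{th:shapes}. The corresponding problem for subsequences of a word has the upper bound $O(\sqrt n)$ \cite{KR}, see also \cite{Scott}. We use the moment argument of those papers as one step of our proof.

We end with the notation. A \emph{measure} $\mu$ is a finitely supported real-valued function, of either sign, and $\mu(f)=\sum_x\mu(x)f(x)$. Isomorphic rooted trees are identified. The \emph{children} of a rooted tree are the components left by deleting its root, with their natural roots. For rooted trees $F$ and $B$, let $\emb(F,B)$ be the number of root-preserving embeddings of $F$ in $B$. A function on rooted trees has \emph{degree} at most $d$ if it is a linear combination of functions $\emb(F,\cdot)$ in which $F$ has at most $d$ edges. We use three facts.
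\begin{itemize}
\item[(a)] The degree of a product is at most the sum of the degrees. (Classify pairs of embeddings by the way their images overlap.)
\item[(b)] If $g$ has degree at most $d$, then the sum of $g$ over the children of $B$ is a function of $B$ of degree at most $d+1$.
\item[(c)] If $g$ has degree at most $k-1$, then $\sum_v g(T,v)$ is the same for $k$-equivalent trees. Here $(T,v)$ denotes $T$ rooted at $v$.
\end{itemize}
A finite family is \emph{separated in degree $d$} if every function on it is the restriction of a function of degree at most $d$. By duality, this holds if and only if every nonzero measure $\mu$ on the family has $\mu(f)\ne0$ for some $f$ of degree at most $d$.

\section{Proof of the upper bound in Theorem \ref{th:diam}}\label{sec:diam}

A rooted tree is the multiset of its children, so it is natural to argue by induction on the height. Two things make this delicate. First, the induction has to cover arbitrary families of trees and not only pairs. Second, it has to lose nothing at each step, since a constant factor per level would outweigh any polynomial saving. The following lemma is the inductive step. Its idea is to split the family according to the rarest child. If even the rarest child occurs often, then there are few distinct children, and they are cheap to tell apart.

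\begin{lemma}\label{lem:multiset}
Let $A$ be a finite set with positive weights $w_a$, and put $w(x)=\sum_a w_ax_a$ for $x\in\N^A$. Suppose that every $g:A\to\R$ is assigned a cost, in such a way that for each nonempty $A'\subseteq A$, every function on $A'$ is the restriction of a function of cost at most $(\sum_{a\in A'}w_a)^\gamma$. Give the affine function $x\mapsto c+\sum_a g(a)x_a$ the cost of $g$.

Let $\mu$ be a nonzero measure with support $X\subset\N^A$. Then $\mu(f)\ne0$ for some product $f$ of at most $|X|-1$ affine functions whose total cost is at most $(\sum_{x\in X}w(x))^\gamma$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. For $|X|=1$ take $f=1$. Otherwise subtract from each point of $X$ the coordinatewise minimum of $X$, which does not increase the weights. Let $A'$ be the set of coordinates that are not now identically zero. Each of them takes the value $0$ somewhere on $X$. Put
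\[
m_a=\sum_{x\in X}x_a,\qquad m=\min_{a\in A'}m_a,\qquad M=\sum_{a\in A'}m_aw_a=\sum_{x\in X}w(x).
\]
Since $\sum_{a\in A'}w_a\le M/m$, every affine function agrees on $X$ with one of cost at most $(M/m)^\gamma$.

Choose $a$ with $m_a=m$, if possible such that $x_a$ takes one of its values at a single point of $X$. Let $q\ge2$ be the number of values of $x_a$. On $X$, the indicator of any level set of $x_a$ is a product of $q-1$ affine functions, of total cost at most $(q-1)(M/m)^\gamma$.

\smallskip
\noindent\textbf{Case 1: some level set is a single point.}\\
Take $f$ to be its indicator. We have $m\ge\binom q2\ge(q-1)^{3/2}$ and $\gamma\ge2/3$, so the cost is at most $M^\gamma$.

\smallskip
\noindent\textbf{Case 2: every level set has at least two points, and $m\ge3$.}\\
Now $m\ge q(q-1)$. Some level set has total weight at most $M/q$. Multiply $\mu$ by its indicator and apply the induction hypothesis. This uses at most $|X|-1$ factors in all, of total cost at most
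\[
\big((q-1)m^{-\gamma}+q^{-\gamma}\big)M^\gamma .
\]
For $q=2$ the coefficient is at most $3^{-\gamma}+2^{-\gamma}=1$. For $q\ge3$, since $\gamma\ge3/4$, it is at most $((q-1)^{1/4}+1)q^{-3/4}<1$.

\smallskip
\noindent\textbf{Case 3: every level set has at least two points, and $m=2$.}\\
Here $|X|\ge4$. By the choice of $a$, every coordinate $b$ with $m_b=2$ equals $1$ at two points of $X$ and $0$ elsewhere. View these coordinates as the edges of a multigraph on $X$. Let $\alpha$ be their total weight and $\beta$ the total weight of the rest of $A'$, so that $M\ge2\alpha+3\beta$.

Take a component with $\ell\ge2$ vertices. Each of its edges has exactly one end in $2(\ell-2)$ of its $\binom\ell2$ pairs of vertices. Also $2(\ell-2)\le\frac23\binom\ell2$, because $(\ell-3)(\ell-4)\ge0$. By averaging, the component contains distinct points $x,x'$ such that the coordinates in which they differ have total weight at most $\frac23\alpha+\beta\le M/3$. Hence some affine function of cost at most $(M/3)^\gamma$ equals $1$ at $x$ and $0$ at $x'$.

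The alternating sum of the coordinates along a path from $x$ to $x'$ equals $\pm1$ at $x$ and $x'$ and vanishes on the rest of $X$. It agrees on $X$ with an affine function of cost at most $(M/2)^\gamma$. The product $f$ of these two functions has $\mu(f)=\pm\mu(x)\ne0$, and its cost is at most $(3^{-\gamma}+2^{-\gamma})M^\gamma=M^\gamma$.
\end{proof}

\begin{proposition}\label{prop:rooted}
A family of rooted trees of height at most $h$, with $M$ vertices in total, is separated in degree $M^\gamma h^{1-\gamma}$.
\end{proposition}

\begin{proof}
Write $\|\cdot\|$ for the $\ell_{1/\gamma}$ norm. For a rooted tree $B$ with children $B_1,\dots,B_s$ define recursively
\[
\rho(B)=\big\|\big(1+\rho(B_i)\big)_{i\le s}\big\| ,
\]
so that $\rho=0$ for a single vertex. We claim that every finite family $\mathcal B$ is separated in degree $\|(\rho(B))_{B\in\mathcal B}\|$.

We use induction on the largest height, the case of height $0$ being trivial. Let $A$ be the set of children of members of $\mathcal B$, with weights $w_a=(1+\rho(a))^{1/\gamma}$. Each $B\in\mathcal B$ is determined by its vector $x\in\N^A$ of multiplicities of children, and $w(x)=\rho(B)^{1/\gamma}$. Let the cost of $g:A\to\R$ be one plus the least degree of a function that extends it. By induction, every function on a nonempty $A'\subseteq A$ extends to one of cost at most
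\[
1+\|(\rho(a))_{a\in A'}\|\le\|(1+\rho(a))_{a\in A'}\|=\Big(\sum_{a\in A'}w_a\Big)^\gamma .
\]
To see the inequality, pair both vectors with a nonnegative unit vector of the dual norm at which the norm of $(\rho(a))_{a\in A'}$ is attained. The entries of that unit vector add up to at least $1$. By (b), an affine function of $x$ has degree at most its cost as a function of $B$. The claim now follows from Lemma \ref{lem:multiset} and (a).

It remains to estimate $\rho$. Let $N_j$ be the number of vertices of $B$ at depth $j$. The triangle inequality for $\|\cdot\|$ gives, by induction on the height, $\rho(B)\le\sum_{j=1}^hN_j^\gamma$. By H\"older's inequality this is at most $(\sum_jN_j)^\gamma h^{1-\gamma}$. Hence $\|(\rho(B))_{B\in\mathcal B}\|\le M^\gamma h^{1-\gamma}$.
\end{proof}

To pass to unrooted trees we locate the center by means of longest paths, as is done in \cite{GJST}.

\begin{proof}[Proof of the first part of Theorem \ref{th:diam}]
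Let $T'$ be $k$-equivalent to $T$. Since $k\ge D+2$, it also has $n$ vertices and diameter $D$. Let $g(T,v)$ be the number of directed paths of length $D$ that reach $v$ after $\lfloor D/2\rfloor$ steps. This function has degree at most $D$. In each of $T$ and $T'$ it is positive at the one or two central vertices and zero elsewhere. Writing $\delta$ for a point mass, let
\[
\mu=\sum_{v\in T}g(T,v)\,\delta_{(T,v)}-\sum_{v\in T'}g(T',v)\,\delta_{(T',v)} .
\]
If $T'\not\cong T$, then $\mu$ is a nonzero measure on at most four rooted trees, each with $n$ vertices and height at most $D$. By Proposition \ref{prop:rooted}, $\mu(f)\ne0$ for some $f$ of degree at most $(4n)^\gamma D^{1-\gamma}\le3n^\gamma D^{1-\gamma}$. Then $fg$ has degree at most $4n^\gamma D^{1-\gamma}\le k-1$, which contradicts (c).
\end{proof}

The same bound holds for reconstruction among all graphs. Suppose that $k\le n$ and that a graph $G$ has the $k$-deck of $T$. By Kelly's lemma, $G$ has $n-1$ edges, no cycle of length at most $k$, and no induced path on $D+2$ vertices. A shortest cycle of length more than $k$ would contain such a path. So $G$ is a tree, and the theorem gives $G\cong T$.

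\section{Some trees that share their profiles}\label{sec:examples}

Both lower bounds come from a doubling construction in the spirit of the Prouhet--Thue--Morse words used for subsequences in \cite{MMSSS}. Let $(X,Y)$ denote the rooted tree with the two children $X$ and $Y$. Starting from different rooted trees $A_0,A_0'$, put
\[
A_{j+1}=\big((A_j,A_j),(A_j',A_j')\big),\qquad A_{j+1}'=\big((A_j,A_j'),(A_j,A_j')\big).
\]
By induction $A_{j+1}\ne A_{j+1}'$, since only the second has two equal children. Each step multiplies the size by about four, and we show that it doubles the order of agreement.

Let $[X]$ be the formal sum of all subtrees of $X$ containing the root, graded by the number of edges. The \emph{order} of a formal sum is the least grade that occurs in it. We have
\begin{equation}\label{eq:join}
[(X,Y)]=\bullet+L[X]+L[Y]+[X]*[Y],
\end{equation}
where the linear map $L$ adds a new root above a tree, and the symmetric bilinear map $*$ extends $(\cdot,\cdot)$. The map $L$ does not lower orders, and the order of a $*$-product is at least the sum of the orders.

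Suppose that $e=[A_j']-[A_j]$ has order at least $d$. Put $u=Le+[A_j]*e$ and $Z=[(A_j,A_j')]$. Then $u$ has order at least $d$, and
\begin{equation}\label{eq:children}
[(A_j,A_j)]=Z-u,\qquad[(A_j',A_j')]=Z+u+e*e .
\end{equation}
Therefore
\[
[A_{j+1}]-[A_{j+1}']=L(e*e)-u*u+(Z-u)*(e*e)
\]
has order at least $2d$.

\begin{proof}[Proof of the second part of Theorem \ref{th:diam}]
Let $\ell=\lfloor D/8\rfloor\ge2$, and let $A_0,A_0'$ be paths with $\ell-1$ and $\ell$ edges, rooted at an end. For $j\ge1$ the trees $A_j$ and $A_j'$ have the same number of vertices, which is less than $4^j(\ell+2)$. Take the largest $j$ with $4^j(\ell+2)\le n-1$. Since $n\ge18$, we have $j\ge1$. Add leaves at the roots to obtain $n$-vertex trees $T$ and $T'$. The roots are the only vertices of degree at least $4$, so $T\not\cong T'$. The diameters are at most $2\ell+4j\le D$.

Count subtrees by their highest vertex. For the roots, the counts agree below $2^j\ell$ edges by the computation above. For the vertices at depth $1$ they agree in the same range by \eqref{eq:children}. The rooted trees at depth $2$ are the same in $T$ and $T'$. So the trees are $2^j\ell$-equivalent. Finally $4^{j+1}\cdot2\ell\ge n$ and $\ell\ge D/12$, which gives $2^j\ell\ge\sqrt{nD/96}$.
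\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{th:shapes}]
Now let $[X]$ be the formal sum of the shapes induced by nonempty sets of leaves, graded by the number of leaves. Then \eqref{eq:join} holds with $L$ the identity and without the term $\bullet$, so the same computation applies. Start from the two binary shapes with four leaves, whose difference has order $4$. For each $j\ge1$ we obtain two different binary shapes with $4^j$ leaves whose difference has order at least $2^{j+1}$. If $4^j\le n<4^{j+1}$, replace each shape $X$ by $(X,\bullet)$ until it has $n$ leaves. This does not lower the order, and $2^{j+1}>\sqrt n$.
\end{proof}

We know of no construction that beats the exponent $1/2$, and we have not been able to prove that none exists.

\section{Small subtrees determine large balls}\label{sec:balls}

Proposition \ref{prop:rooted} cannot be applied to all the balls of a tree at once, because they overlap and their total size may be of order $n^2$. We apply it only around vertices at which the tree branches substantially, since there are few of these. Every other ball is a path with small trees attached. For those balls we use the following form of an inequality of Schur.

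\begin{lemma}[{see \cite[Theorem A]{BEK}}]\label{lem:schur}
If $\lambda:\{0,\dots,n\}\to\mathbb Z$ is not identically zero and $\sum_i|\lambda(i)|\le\Lambda$, then $\sum_i\lambda(i)\,i^j\ne0$ for some $j\le\sqrt{2n\log\Lambda}$.
\end{lemma}

Indeed, the cited theorem says that a polynomial $\sum_{i\le n}a_iz^i$ with $a_0a_n\neq0$ has at most $\big(2n\log(\sum|a_i|/\sqrt{|a_0a_n|})\big)^{1/2}$ positive roots, counted with multiplicity. Apply it to the root $1$ of $\sum\lambda(i)z^i$, after dividing by a power of $z$. The idea of using this inequality to count subgraphs that have no further neighbors is from \cite{GJST}.

Fix an integer $t\ge1$. The \emph{branches} at a vertex $z$ are the components left by deleting $z$. Call $z$ a \emph{junction} if at least $t$ vertices lie in branches other than the two largest. A junction of a subtree is a junction of the whole tree.

\begin{lemma}\label{lem:junction}
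A tree with $n$ vertices has at most $2n/t$ junctions. Each junction is also a junction of some subtree with at most $3t+1$ vertices.
\end{lemma}

\begin{proof}
Root the tree at a leaf, and call a vertex big if its subtree has at least $t$ vertices. There are at most $n/t$ minimal big vertices, and hence at most $n/t$ vertices with two big children. At any other junction, the subtrees of the children that are not big have at least $t$ vertices in total. These subtrees contain no junction, so they are disjoint for different junctions. This proves the first claim. In a minimal subtree in which $z$ is a junction, the three largest branches have equal size and exactly $t$ vertices lie outside the first two. This proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:balls}]
Let $T,T'$ be the two trees, and put $t=\lceil n^{11/13}r^{2/13}\rceil$. Since $\gamma<4/5$, each of
\[
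r,\qquad t,\qquad\sqrt{nt},\qquad(n^2/t)^\gamma r^{1-\gamma}
\]
is $O(n^{12/13}r^{1/13})$. Fix a rooted tree $Q$ of height at most $r$. We show that $Q$ occurs equally often as an $r$-ball in $T$ and in $T'$.

\smallskip
\noindent\textbf{Case 1: $Q$ has a junction.}\\
Let $\mu(B)$ be the number of $2r$-balls of $T$ isomorphic to $B$, minus the same number for $T'$. The value of $\emb(F,\cdot)$ on the $2r$-ball of $v$ is $\emb(F,(T,v))$ if $F$ has height at most $2r$, and zero otherwise. So (c) shows that $\mu$ annihilates all functions of degree less than $k$.

Let $g(B)$ be the number of subtrees of $B$ with at most $3t+1$ vertices that have the root of $B$ as a junction. It has degree at most $3t$. By Lemma \ref{lem:junction} it is positive exactly when the root is a junction of $B$, so the measure $g\mu$ is supported on at most $4n/t$ balls. These have at most $4n^2/t$ vertices in total. For $C$ large, Proposition \ref{prop:rooted} gives $g\mu=0$. Thus $T$ and $T'$ have the same multiset of those $2r$-balls whose root is a junction of the ball.

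Now count the pairs $(v,z)$ such that the $r$-ball of $v$ is isomorphic to $Q$ and $z$ is one of its junctions. The number of pairs with a given $z$ depends only on the $2r$-ball of $z$, and it is zero unless $z$ is a junction of that ball. So the count is the same in $T$ and $T'$. Dividing by the number of junctions of $Q$ finishes this case.

\smallskip
\noindent\textbf{Case 2: $Q$ has no junction.}\\
Start at a centroid of $Q$, enter its two largest branches (or as many as exist), and in each keep moving to a largest branch ahead. At every vertex of the resulting path, the path uses the two largest branches, or all of them if there are fewer. Join this path to the root of $Q$. We obtain a subtree $K$ with at most three leaves and at most $3r+1$ vertices, and every component left by deleting the edges of $K$ has at most $t$ vertices.

Let $\kappa$ be an embedding of $K$ in $T$ or $T'$. Take the $r$-ball of the image of the root and delete the edges of $\kappa(K)$. Label each $u\in K$ by the component rooted at $\kappa(u)$ if it has at most $t$ vertices, and by $\star$ otherwise. For a labelling $y$, let $\nu(y)$ be the number of embeddings in $T$ with that labelling, minus the same number for $T'$. An $r$-ball is isomorphic to $Q$ exactly when it arises from an embedding with the labelling of $K$ in $Q$, and the number of such embeddings then depends only on $Q$. So it suffices to show that $\nu=0$.

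Suppose not. The support of $\nu$ has at most $2n^3$ elements. Repeatedly pick a vertex whose label is not constant on the remaining elements, and keep only its rarest value. After at most $\log_2(2n^3)$ steps one element remains. Hence we can prescribe labels $H_u$ on a set $I$ of $O(\log n)$ vertices so that the numbers of matching embeddings in $T$ and $T'$ differ. The indicator of $\star$ is $1$ minus the indicators of the other labels. So, after shrinking $I$, we may assume that no $H_u$ is $\star$.

Let $F$ be $K$ with each $H_u$ attached at $u$, and let $U$ be the set of vertices of the trees $H_u$ at depth less than $r$ in $F$. For an embedding $\phi$ of $F$, let $X(\phi)\le n$ be the number of edges outside $\phi(F)$ that meet $\phi(U)$. An embedding of $K$ has the prescribed labels exactly when it extends to some $\phi$ with $X(\phi)=0$, and the number of such extensions is then a constant. So the distribution of $X$ is different in $T$ and $T'$. There are $n^{O(t\log n)}$ embeddings of $F$. By Lemma \ref{lem:schur}, the sums $\sum_\phi X(\phi)^j$ differ for some $j=O(\sqrt{nt}\log n)$. But this sum is a linear combination of counts of subtrees with at most $3r+1+|I|t+j$ vertices, which is at most $k$ for $C$ large. This is a contradiction.
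\end{proof}

\section{Few leaves determine the shape}\label{sec:shapes}

In this section the \emph{size} $|B|$ of a shape is its number of leaves, and a vertex is identified with the shape below it. Let $c^*(R,B)$ be the number of sets of leaves of $B$ that induce $R$. A function on shapes now has \emph{degree} at most $d$ if it is a linear combination of a constant and the functions $c^*(R,\cdot)$ with $|R|\le d$. This includes any sum over $d$-tuples of leaves of a quantity that depends only on the labelled shape they induce. In particular (a) still holds, and we use the word ``separated'' as before.

The analogue of (b) fails, since an induced shape does not show whether two of its vertices were adjacent. The height may also be linear. We deal with both problems by cutting a shape into pieces of at most half its size, and locating each piece by the size of its parent. The small pieces are then read off as the letters of a word, and the large ones are handled by Lemma \ref{lem:multiset}.

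The \emph{split} of an edge $va$, where $a$ is a child of $v$, is the pair $(|a|,|v|-|a|)$. Given $t$, call the edge \emph{heavy} if both entries exceed $t$. A shape of size $s$ has at most $3s/t$ heavy edges. Indeed, at most $2s/t$ of them leave a vertex with two or more children of size greater than $t$. Each of the others leaves a vertex whose remaining children have size at most $t$ and more than $t$ leaves in total, and these sets of leaves are disjoint.

\begin{lemma}\label{lem:edges}
Let $g$ have degree at most $d$.
\begin{itemize}
\item[(i)] If the polynomial $P(\alpha,\beta)$ is divisible by $\alpha\beta$, then the sum of $P(|a|,|v|-|a|)\,g(a)$ over all edges $va$ has degree at most $d+\deg P$.
\item[(ii)] Suppose that the heavy edges in a family of shapes have at most $L$ distinct splits. For any function $\phi$, the sum of $\phi(|a|,|v|-|a|)\,g(a)$ over heavy edges agrees on the family with a function of degree at most $d+2t+2+L$.
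\end{itemize}
\end{lemma}

\begin{proof}
An ordered pair $(x,y)$ of distinct leaves determines an edge $va$, where $v$ is their lowest common ancestor and $a$ contains $x$. An edge with split $(\alpha,\beta)$ arises from $\alpha\beta$ pairs. The shape induced by $x$, $y$ and a further leaf shows whether that leaf lies in $a$, and whether it lies in $v$ but not in $a$. So each monomial of $P$ gives a sum over tuples of at most $d+\deg P$ leaves, which proves (i). For (ii), take $P=\binom\alpha{t+1}\binom\beta{t+1}P_0$. This vanishes on the splits of edges that are not heavy, and $P_0$ can be chosen of degree at most $L$ so that $P=\phi$ on the other splits.
\end{proof}

Consider shapes of size $s\ge s_0$, where $s_0$ is a large constant, and put $t=\lceil s^{1/3}\rceil$. The vertices of size greater than $s/2$ form a path, the \emph{spine}, and their sizes are distinct. A \emph{piece} is a child of a spine vertex that is not on the spine, and its \emph{position} is the size of its parent. A piece is \emph{small} if it has size at most $t$, and \emph{large} otherwise. A shape is determined by its pieces and their positions.

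If a large piece hangs from an edge that is not heavy, we call it \emph{exceptional}. Its siblings have total size at most $t$, so it is the only large piece at the last spine vertex. The \emph{frame} of a shape consists of the splits of its heavy edges, its small pieces with their positions, and the sizes and positions of its large pieces, all with multiplicity.

\begin{lemma}\label{lem:frame}
There is $d_s=O(s^{2/3}\sqrt{\log s})$ such that two shapes of size $s$ that agree on all functions of degree at most $d_s$ have the same frame.
\end{lemma}

\begin{proof}
Lemma \ref{lem:edges}(ii), with $g=1$ and $L\le6s/t$, shows that the splits of the heavy edges agree. Fix a shape $R$ with $|R|\le t$, and put
\[
\lambda(\sigma)=\sum_{va:\ |v|=\sigma}|a|\binom{\sigma-|a|}{t+1}c^*(R,a).
\]
By Lemma \ref{lem:edges}(i), the moment $\sum_\sigma\sigma^j\lambda(\sigma)$ has degree at most $j+2t+2$. Also $\sum_\sigma\lambda(\sigma)\le s^{O(t)}$. So Lemma \ref{lem:schur} shows that $\lambda$ is the same for the two shapes. By Lemma \ref{lem:edges}(ii), the contribution of the heavy edges to each $\lambda(\sigma)$ is also the same. The remaining edges with $|a|>t$ contribute zero.

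Hence, for $\sigma>s/2$, the sum of $|a|\binom{\sigma-|a|}{t+1}c^*(R,a)$ over the small pieces $a$ at position $\sigma$ is the same for both shapes. The coefficients $|a|\binom{\sigma-|a|}{t+1}$ are positive. If the small pieces at position $\sigma$ differed, a largest $R$ with different multiplicities would give a contradiction.

It remains to find the sizes of the large pieces, working down the spine. At a spine vertex of known size, we know the small pieces and the sizes of the pieces on heavy edges. At most one other child exists, and its size follows by subtraction. It is the next spine vertex if this size exceeds $s/2$, and an exceptional piece otherwise.
\end{proof}

\begin{lemma}\label{lem:access}
Consider a family of shapes of size $s$ with the same frame. For any $\sigma$ and any $g$ of degree at most $d$, the sum of $g$ over the large pieces at position $\sigma$ agrees on the family with a function of degree at most $d+O(s^{2/3})$.
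\end{lemma}

\begin{proof}
For pieces on heavy edges this is Lemma \ref{lem:edges}(ii), with $L\le3s/t$. Suppose that there is an exceptional piece $a$. Let $b$ be the lowest spine vertex that is the root or the lower end of a heavy edge. All pieces below $b$ other than $a$ are small, so $b$ is obtained by inserting $a$ into a tree fixed by the frame. Classifying sets of leaves of $b$ by their intersection with $a$, we get
\[
c^*(R,b)=c^*(R,a)+\sum_{|R'|<|R|}\eta_{R,R'}\,c^*(R',a)+\eta_R ,
\]
with coefficients that depend only on the frame. Inverting this triangular system gives $g(a)=\tilde g(b)$ for some $\tilde g$ of degree at most $d$. If $b$ is the root we are done. Otherwise the heavy edge above $b$ is the only one with its split, because $|b|>s/2$, and Lemma \ref{lem:edges}(ii) applies to $\tilde g$.
\end{proof}

\begin{proposition}\label{prop:shapes}
There is a constant $C_0$ such that a family of shapes of size at most $2^j$, with total size $M$, is separated in degree $C_0\,jM^\gamma$.
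\end{proposition}

\begin{proof}
We use induction on $j$. For $j=0$ there is only one shape. Let $\mu$ be a nonzero measure on the family. There are at most $\sqrt{2M}$ distinct sizes, and the size is a function of degree $1$. After multiplying $\mu$ by a function of degree at most $\sqrt{2M}$, we may assume that its support consists of $N\ge1$ shapes of the same size $s$.

If $s<s_0$ or $N>s^{1/3}$, take $c^*(R,\cdot)$ for some $R$ in the support. This function has nonzero integral, and its degree is $s\le\max(s_0,M^{3/4})$. So assume $s\ge s_0$ and $N\le s^{1/3}$, which gives $Ns^{2/3}\le M^{3/4}$.

Fix a shape $B$ in the support. For each shape in the support that can be distinguished from $B$ in degree $d_s$, multiply $\mu$ by a function of degree at most $d_s$ that vanishes on that shape and equals $1$ on $B$. This costs degree at most $Nd_s$. By Lemma \ref{lem:frame}, the shapes that remain in the support have the same frame.

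Let $A$ be the set of pairs $(\sigma,a)$ such that $a$ is a large piece at position $\sigma$ in a remaining shape. Each remaining shape is determined by its vector of multiplicities in $\N^A$. Give $(\sigma,a)$ the weight $(C_0(j-1))^{1/\gamma}|a|$. Let the cost of $g:A\to\R$ be the least $d$ such that every $g(\sigma,\cdot)$ extends to a function of degree at most $d$. Pieces have size at most $2^{j-1}$, so the induction hypothesis gives the assumption of Lemma \ref{lem:multiset}.

That lemma provides a product of fewer than $N$ affine functions, with nonzero integral and total cost at most $C_0(j-1)M^\gamma$. By Lemma \ref{lem:access}, each factor agrees on the remaining shapes with a function whose degree exceeds its cost by $O(s^{2/3})$. Altogether we have used degree at most
\[
\sqrt{2M}+Nd_s+O(Ns^{2/3})+C_0(j-1)M^\gamma=O\big(M^{3/4}\sqrt{\log M}\big)+C_0(j-1)M^\gamma .
\]
The implied constant does not depend on $C_0$, and $\gamma>3/4$. So this is at most $C_0\,jM^\gamma$ when $C_0$ is large enough.
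\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{th:shapes}]
In a shape with $n$ leaves, every set of $i\le k$ leaves lies in $\binom{n-i}{k-i}$ sets of $k$ leaves. So the multiset of induced shapes of size $k$ determines every function of degree at most $k$. By Proposition \ref{prop:shapes}, two different shapes with $n$ leaves differ on a function of degree at most $C_0\lceil\log_2n\rceil(2n)^\gamma$.
\end{proof}

\end{document}
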